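\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ti}{\tilde}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\co}{\mathcal{O}}

\begin{document}

\title[B\"acklund transformations from the area form]
{B\"acklund Transformations for the Central Affine Curve Flow from the Area Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Terng and Wu on
(i) B\"acklund transformations for Pinkall's central affine curve flow, with
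zero or non-zero parameter, (ii) the transformed extended frame, and
(iii) permutability. All three follow from one $2\times2$ determinant, which
computes the one-form $\det(\g,\rd\g)$ of the transformed curve.
\end{abstract}

\maketitle

\section{Introduction}

A curve $\g$ in $\R^2\setminus\{0\}$ is parametrized by \emph{central affine
arc-length} when $\det(\g,\g_x)=1$. In that case $\g_{xx}=q\g$ for a function
$q$, its \emph{central affine curvature}. Both notions are invariant under
$SL(2,\R)$. On such curves Pinkall \cite{P} introduced the flow
\begin{equation}\label{cf}
\g_t=\frac14q_x\g-\frac12q\g_x,
\end{equation}
under which the curvature evolves by the KdV equation
\begin{equation}\label{kdv}
q_t=\frac14(q_{xxx}-6qq_x).
\end{equation}

The main theorem of Terng and Wu's paper \cite{TW1} is a B\"acklund
transformation (BT) for \eqref{cf}. From a solution $\g$ and a function $a$
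read off from the Lax pair of $q$ at the spectral value $k^2\neq0$, it produces
a new solution $\ti\g$ with curvature $\ti q$, where
\[
\ti\g=\frac1k(a\g-\g_x),\qquad \ti q=-q+2(a^2-k^2).
\]
It also gives an extended frame for $\ti q$, and it comes with a version for
$k=0$ and a permutability formula.

Terng and Wu deduce these results from the corresponding theorems for KdV,
proved by loop group factorization in \cite{TU}. They take the same route in
higher dimensions in \cite{TW2}, \cite{TW3}. The map $q\mapsto\ti q$ goes back
to Darboux \cite{D} and, for KdV, to Wahlquist and Estabrook \cite{WE}. The work
lies in showing that it respects the \emph{time} equation of the Lax pair. This
has been done by direct substitution (cf.\ \cite{MS}), through the Miura map and
the modified KdV equation (cf.\ \cite{A}), and through algebraic constraints that
characterize the Lax pair \cite{C}. For closed curves, Tabachnikov \cite{T}
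proved that the transformation commutes with all the KdV flows by showing that
it preserves two pre-symplectic forms.

In this paper the time equation is obtained in two steps.
\begin{enumerate}
\item The flow, and more generally its Lax pair, is determined by the curvature
and by the one-form $\det(\g,\rd\g)$, which measures the area swept out by $\g$.
\item For the transformed curve this form vanishes at the spectral value $k^2$,
because there the curve lies on a fixed line. So its value at $\la$ involves
only the \emph{difference} of the Lax matrices at $\la$ and at $k^2$, and this
difference contains no derivatives of $q$.
\end{enumerate}
What remains is the determinant \eqref{key}. We never compute $a_t$, $\ti q_x$,
$\ti q_{xx}$ or $\ti q_t$, and we assume no transformation theorem for KdV.

Step (1) is known. It is Pinkall's description of the arc-length preserving
vector fields, and it is equivalent to the Schwarzian KdV form of \eqref{cf}
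given by Calini, Ivey and Mar\'{\i} Beffa \cite{CIM}. The computations in the
$x$-variable are Darboux's, and they appear for central affine curves in
\cite{T} and \cite{MP}. Subtracting the equations at two spectral values is the
classical device behind Wronskian identities, and \eqref{key} has a stationary
relative in the formula for the Darboux transform of the diagonal Green's
function (cf.\ \cite{GH}). Our contribution is the proof obtained by combining
(1) and (2), which we have not found in the literature.

Section \ref{s2} carries out step (1). Section \ref{s3} carries out step (2) and
proves Theorems 3.7, 3.8 and 3.9 of \cite{TW1}, with one misprint corrected.
The other topics of \cite{TW1} (higher flows, Cauchy problems and Hamiltonian
structures) do not depend on these theorems and are not treated here.

\section{The Lax pair and the area form}\label{s2}

In this section we fix notation for the Lax pair and show how to recognize its
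solutions from their first column. All maps are smooth, $\co$ is an open subset
of the $(x,t)$-plane, and
$\det(Y,\rd Y)=\det(Y,Y_x)\,\rd x+\det(Y,Y_t)\,\rd t$.

For $q:\co\to\R$ and $\la\in\C$, put
\begin{equation}\label{lax}
\theta_\la(q)=\begin{pmatrix}0&q+\la\\1&0\end{pmatrix}\rd x+
\begin{pmatrix}\frac14q_x&\la^2+\frac12q\la+\frac14(q_{xx}-2q^2)\\[2pt]
\la-\frac12q&-\frac14q_x\end{pmatrix}\rd t.
\end{equation}
A \emph{$\la$-frame} of $q$ is a map $F:\co\to GL(2,\C)$ with
$\rd F=F\theta_\la(q)$. A constant invertible matrix times a $\la$-frame is
again a $\la$-frame. The compatibility condition $F_{xt}=F_{tx}$ is
\eqref{kdv}, so any $q$ that has a frame solves the KdV equation.

An \emph{extended frame} of $q$ is a map $E:\co\times\C\to SL(2,\C)$,
holomorphic in $\la$ and real for real $\la$, such that each
$E(\la)=E(\cdot,\cdot,\la)$ is a $\la$-frame of $q$.

\begin{lem}\label{area}
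Let $c\neq0$ be a constant. If $Y:\co\to\C^2$ satisfies
\[
Y_{xx}=(q+\la)Y,\qquad
\det(Y,\rd Y)=c\left(\rd x+\left(\la-\frac q2\right)\rd t\right),
\]
then $(Y,Y_x)$ is a $\la$-frame of $q$.
\end{lem}

\begin{proof}
The first hypothesis is the $\rd x$-part of the frame equation. By the second,
$Y,Y_x$ is a basis and $Y_t=uY+fY_x$, with $f=\la-\frac q2$ and some function
$u$. Hence
\[
(Y,Y_x)_t=(Y,Y_x)\begin{pmatrix}u&u_x+f(q+\la)\\ f&u+f_x\end{pmatrix}.
\]
Since $\det(Y,Y_x)=c$ is constant, the last matrix has trace zero. So
$u=\frac14q_x$, and the matrix is the coefficient of $\rd t$ in \eqref{lax}.
\end{proof}

\begin{cor}\label{curves}
The solutions $\g$ of \eqref{cf} with curvature $q$ are exactly the first
columns of the $SL(2,\R)$-valued $0$-frames of $q$. The frame with first column
$\g$ is $(\g,\g_x)$.
\end{cor}

\begin{proof}
A solution satisfies $\det(\g,\rd\g)=\rd x-\frac q2\rd t$, so Lemma \ref{area}
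applies. Conversely, let $\g$ be the first column of such a frame $g$. The
$\rd x$-part of $\rd g=g\theta_0(q)$ gives $g=(\g,\g_x)$ and $\g_{xx}=q\g$. The
first column of the $\rd t$-part is \eqref{cf}.
\end{proof}

\section{B\"acklund transformations}\label{s3}

We first transform a single frame. The theorems of Terng and Wu are then read
off from this case.

Given $k\in\R$ and $q,a:\co\to\R$, set
\[
v=\begin{pmatrix}-a\\1\end{pmatrix},\qquad
\ti q=-q+2(a^2-k^2),\qquad
r_{a,k}(\la)=\begin{pmatrix}a&a^2-k^2+\la\\1&a\end{pmatrix}.
\]
Note that $\det r_{a,k}(\la)=k^2-\la$. For any $\la$-frame $F$ of $q$, the
product rule gives
\begin{equation}\label{prod}
\det(Fv,\rd(Fv))=\det F\cdot\det(v,\rd v+\theta_\la(q)v).
\end{equation}
We say that $a$ \emph{solves} $(\mathrm{BT})_{q,k}$ if
\begin{equation}\label{bt}
\det(v,\rd v+\theta_{k^2}(q)v)=0.
\end{equation}
This is the usual Riccati system. We need to write out only its $\rd x$-part,
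\begin{equation}\label{ric}
a_x=q+k^2-a^2.
\end{equation}

\begin{lem}\label{line}
If $G$ is a $k^2$-frame of $q$ and $Gv$ takes its values in a fixed line through
the origin, then $a$ solves $(\mathrm{BT})_{q,k}$.
\end{lem}

\begin{proof}
The derivatives of $Gv$ lie in the same line, so the left side of \eqref{prod}
vanishes for $F=G$.
\end{proof}

\begin{prop}\label{main}
Suppose $a$ solves $(\mathrm{BT})_{q,k}$.
\begin{enumerate}
\item If $\la\ne k^2$ and $F$ is a $\la$-frame of $q$ with $\det F=1$, then
$Fr_{-a,k}(\la)$ is a $\la$-frame of $\ti q$.
\item If $k\neq0$ and $\g$ solves \eqref{cf} with curvature $q$, then
$\frac1k(a\g-\g_x)$ solves \eqref{cf} with curvature $\ti q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y=Fv$. Subtract \eqref{bt} from \eqref{prod} to get
\begin{equation}\label{key}
\begin{aligned}
\det(Y,\rd Y)&=\det\bigl(v,(\theta_\la(q)-\theta_{k^2}(q))v\bigr)\\
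&=(\la-k^2)\begin{vmatrix}-a&\rd x+(\la+k^2+\frac q2)\,\rd t\\
1&-a\,\rd t\end{vmatrix}\\
&=(k^2-\la)\left(\rd x+\left(\la-\frac{\ti q}2\right)\rd t\right).
\end{aligned}
\end{equation}
Differentiating $Y=Fv$ in $x$ and using \eqref{ric}, we obtain
\[
Y_x=F\begin{pmatrix}a^2-k^2+\la\\-a\end{pmatrix},\qquad
Y_{xx}=F\begin{pmatrix}a(2a_x-q-\la)\\a^2-k^2+\la-a_x\end{pmatrix}
=(\ti q+\la)Y.
\]
By Lemma \ref{area}, $(Y,Y_x)=Fr_{-a,k}(\la)$ is a $\la$-frame of $\ti q$. This
proves (1).

For (2), take $\la=0$ and $F=(\g,\g_x)$. Then $-\frac1kFr_{-a,k}(0)$ is an
$SL(2,\R)$-valued $0$-frame of $\ti q$ with first column $\frac1k(a\g-\g_x)$,
and Corollary \ref{curves} applies.
\end{proof}

The next statement combines Theorems 3.7 and 3.8 of \cite{TW1}, where $a$ is
written $\ti\xi$. We put
$e_{12}=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

\begin{thm}\label{BT} {\rm [BT for the central affine curve flow]}

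\noindent Suppose $\g:\R^2\to\R^2\setminus\{0\}$ solves \eqref{cf} with
curvature $q$, and $E$ is an extended frame of $q$ with
$E(0,0,0)=(\g,\g_x)(0,0)$. For $k,\xi\in\R$ define
\[
\begin{pmatrix}y_1\\y_2\end{pmatrix}
=E(k^2)^{-1}\begin{pmatrix}-\xi\\1\end{pmatrix},\qquad
a=-\frac{y_1}{y_2},\qquad \ti q=-q+2(a^2-k^2).
\]
The following hold on the open set where $y_2\neq0$.
\begin{enumerate}
\item[(i)] If $k\ne0$, then $\ti\g=\frac1k(a\g-\g_x)$ solves \eqref{cf} with
curvature $\ti q$.
\item[(ii)] For every $k$, the map
\[
\ti E(\la)=\frac{r_{\xi,k}(\la)\,E(\la)\,r_{-a,k}(\la)}{\la-k^2}
\]
extends holomorphically to $\la=k^2$ and is an extended frame of $\ti q$. In
particular, $\ti q$ solves the KdV equation.
\item[(iii)] If $k=0$, write $E(\la)=E_0+E_1\la+\cdots$. Then $E_0=(\g,\g_x)$,
$a=\dfrac{(1,\xi)\g_x}{(1,\xi)\g}$, and
\begin{equation}\label{zero}
\ti\g=e_{12}(\g_x-a\g)+\begin{pmatrix}\xi&\xi^2\\1&\xi\end{pmatrix}
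E_1\begin{pmatrix}-a\\1\end{pmatrix}
\end{equation}
solves \eqref{cf} with curvature $\ti q=-q+2a^2$.
\end{enumerate}
\end{thm}

\begin{proof}
The definition of $a$ says that
\begin{equation}\label{dir}
E(k^2)v=\frac1{y_2}\begin{pmatrix}-\xi\\1\end{pmatrix}.
\end{equation}
So $a$ solves $(\mathrm{BT})_{q,k}$ by Lemma \ref{line}, and (i) follows from
Proposition \ref{main}(2).

(ii) For $\la\neq k^2$, Proposition \ref{main}(1) shows that $\ti E(\la)$ is a
$\la$-frame of $\ti q$. It has determinant $1$ and is real for real $\la$. Let
$N(\la)$ be its numerator. The columns of $r_{-a,k}(k^2)$ are $v$ and $-av$, and
$r_{\xi,k}(k^2)$ annihilates the vector \eqref{dir}. Hence $N(k^2)=0$, and
\[
\ti E(\la)=\int_0^1(\partial_\la N)\bigl(k^2+\tau(\la-k^2)\bigr)\,\rd\tau
\]
is smooth in $(x,t,\la)$ and entire in $\la$. The properties just listed pass to
$\la=k^2$ by continuity.

(iii) Both $E_0$ and $(\g,\g_x)$ are $0$-frames of $q$ and they agree at the
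origin, so they are equal. Cramer's rule then gives $y_1=-(1,\xi)\g_x$ and
$y_2=(1,\xi)\g$. The first column of $\ti E(0)$ is
\[
\partial_\la\big|_{\la=0}\bigl(r_{\xi,0}(\la)E(\la)v\bigr)
=e_{12}E_0v+r_{\xi,0}(0)E_1v,
\]
which is \eqref{zero}. Now apply (ii) and Corollary \ref{curves}.
\end{proof}

The following contains Theorem 3.9 of \cite{TW1}.

\begin{thm}\label{perm} {\rm [Permutability]}

\noindent Let $\g,q,E$ be as in Theorem \ref{BT}. For $i=1,2$, let
$a_i,\g_i,q_i$ be the function, curve and curvature that it gives for real
constants $k_i\neq0$ and $\xi_i$. On the open set where $a_1,a_2$ are defined
and distinct, put
\[
s=\frac{k_1^2-k_2^2}{a_1-a_2},\qquad a_{12}=s-a_1.
\]
Then $\g_{12}=\frac1{k_2}\bigl(a_{12}\g_1-(\g_1)_x\bigr)$ solves \eqref{cf} with
curvature
\[
q_{12}=q-2(a_1^2-k_1^2)+2(a_{12}^2-k_2^2).
\]
Moreover, $\g_{12}$ is unchanged when the indices $1$ and $2$ are interchanged.
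\end{thm}

\begin{proof}
Since $sa_1-k_1^2=sa_2-k_2^2$, we may call this common value $p$. Then
\begin{equation}\label{two}
r_{-a_1,k_1}(\la)\begin{pmatrix}-a_{12}\\1\end{pmatrix}
=\begin{pmatrix}p+\la\\-s\end{pmatrix}.
\end{equation}
Take $\la=0$ and use $(\g_1,(\g_1)_x)=-\frac1{k_1}(\g,\g_x)\,r_{-a_1,k_1}(0)$ to
get
\[
\g_{12}=\frac{p\g-s\g_x}{k_1k_2},
\]
which is symmetric in the indices. If $k_1^2=k_2^2$, then $s=0$,
$\g_{12}=\pm\g$ and $q_{12}=q$, so we are done.

Otherwise $G=E(k_2^2)\,r_{-a_1,k_1}(k_2^2)$ is a $k_2^2$-frame of $q_1$ by
Proposition \ref{main}(1). Taking $\la=k_2^2$ in \eqref{two} gives
\[
G\begin{pmatrix}-a_{12}\\1\end{pmatrix}
=-s\,E(k_2^2)\begin{pmatrix}-a_2\\1\end{pmatrix},
\]
which lies in a fixed line by \eqref{dir}. So $a_{12}$ solves
$(\mathrm{BT})_{q_1,k_2}$ by Lemma \ref{line}. By Proposition \ref{main}(2),
$\g_{12}$ solves \eqref{cf} with curvature $-q_1+2(a_{12}^2-k_2^2)=q_{12}$.
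\end{proof}

\begin{eg}\label{ex} Explicit solutions

As in \cite{TW1}, start from the line $\g=(1,x)^T$, which has $q=0$ and the
extended frame
\[
E(z^2)=\begin{pmatrix}\cosh m&z\sinh m\\z^{-1}\sinh m&\cosh m\end{pmatrix},
\qquad m=zx+z^3t.
\]
For $k\neq0$ and $\xi=0$ we get $a=k\tanh(kx+k^3t)$, and Theorem \ref{BT}(i)
gives their one-soliton curve. For $k=0$ and $\xi=1$ we get
\[
a=\frac1{1+x},\qquad
E_1=\begin{pmatrix}\frac12x^2&x\\[2pt]t+\frac16x^3&\frac12x^2\end{pmatrix},
\]
and \eqref{zero} is the rational solution
\[
\ti\g=\frac1{1+x}\begin{pmatrix}1+w\\w\end{pmatrix},\qquad
w=x+x^2+\frac{x^3}3-t,\qquad \ti q=\frac2{(1+x)^2}.
\]
As a check, $\det(\ti\g,\rd\ti\g)=(1+x)^{-2}\rd w=\rd x-\frac12\ti q\,\rd t$.
\end{eg}

\begin{rem}
In the arXiv version of \cite[Theorem 3.8]{TW1}, the matrix in front of $E_1$ is
printed as $r_{-a,0}(0)$. The proof given there yields $r_{\xi,0}(0)$, as in
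\eqref{zero}. The correction is needed: for the data $k=0$, $\xi=1$ of Example
\ref{ex}, the printed formula gives $\det(\ti\g,\ti\g_x)=1-t-t^2$ along $x=0$.
\end{rem}

\end{document}
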